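\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Po{\operatorname{Po}}
\newcommand\ii{\mathrm i}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\eqd{\overset{\mathrm d}{=}}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\gd{\delta}
\newcommand\go{\omega}
\newcommand\eps{\varepsilon}
\newcommand\xm{X^{(m)}}
\newcommand\ym{Y^{(m)}}
\newcommand\cW{\mathcal W}
\newcommand\cD{\mathcal D}
\newcommand\ett[1]{\mathbf 1\{#1\}}

\begin{document}
\title{Depths in random trees modulo an arbitrary integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
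Count the vertices of a random recursive tree or binary search tree of size
$n$ according to their depth modulo $m$. For fixed $m$, these counts are known
to be asymptotically normal once finitely many random oscillating terms are
removed. We prove such central limit theorems when $m$ grows with $n$ at any
rate, and for the profile itself ($m=\infty$), for all classes outside the
extreme levels of the tree. The variance acquires a factor
$\ln\min(m,\sqrt{\ln n})$.

We also prove that for every fixed $m\ge7$ ($m\ge9$ for binary search trees)
no deterministic normalization gives a non-degenerate limit law; Janson had
checked this numerically for $m\le100$. Finally, we remove the exponential
moment condition from his theorem on conditioned Galton--Watson trees.
\end{abstract}

\maketitle

\section{Introduction}

The profile of a rooted tree is the sequence $(X_d)_{d\ge0}$, where $X_d$
counts the vertices at distance $d$ from the root. Folding it modulo $m$ gives
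the numbers $\xm_j:=\sum_{d\equiv j\pmod m}X_d$. Janson \cite{J} found a phase
transition for these numbers. In a random recursive tree (RRT) they are
asymptotically normal for $m\le6$, with an extra logarithm in the variance at
$m=6$, whereas for $m\ge7$ they are dominated by a random term that oscillates
in $\ln n$. In a random binary search tree (BST) the change comes between
$m=8$ and $m=9$. In a conditioned Galton--Watson tree (CGWT) whose offspring
law has an exponential moment, there is no transition.

M\"uller and Neininger \cite{MN} sharpened the theorem on the RRT. For each
fixed $m$, they subtract all oscillating terms of order larger than $\sqrt n$
and show that the remainder is asymptotically normal, with variance of order
$n\ln n$ if $6\mid m$ and of order $n$ otherwise. M\"uller \cite{M} extended
this to a class of urns with finitely many colours, which covers the BST. At
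the other end, for the unfolded profile, limit theorems were proved in
\cite{CDJ,CKMR,FHN}. Kabluchko, Marynych and Sulzbach \cite{KMS} gave
expansions of $X_d$ whose relative error is an arbitrary power of $1/\ln n$.

Our main purpose is to obtain the Gaussian remainder for all moduli.
Theorem~\ref{T1} extends the theorems of \cite{J,MN} to every sequence
$m=m_n\to\infty$, for the classes that hold most of the vertices. These are
all the classes when $m=O(\sqrt{\ln n})$. Theorem~\ref{T2} treats general
classes when $m$ is larger. Its case $m=\infty$ describes the profile with a
relative error that is a negative power of $n$, and shows that this error is
Gaussian. Theorem~\ref{T3} settles a question left in \cite[Section 6]{J} by
showing that the oscillations are genuine for every $m$ above the threshold.
Theorem~\ref{T4} concerns the CGWT.

We use the martingale formed by the profile polynomial \cite{CDJ,CKMR}. As in
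\cite{M}, we write large Fourier modes as martingale tail sums; see also
\cite{GK,IKM} for such sums at a fixed parameter. The new difficulty is that
the number of modes is unbounded. They accumulate at the critical frequency,
and neighbouring modes are correlated once $m$ reaches the order $\sqrt{\ln n}$.
There is also no uniform spectral gap, in contrast to the urns with infinitely
many colours in \cite{JMV}.

Section~\ref{Sres} contains the statements. The central limit theorems are
proved in Section~\ref{Sclt}, the result on the CGWT in Section~\ref{Sgw}, and
the result on oscillations in Section~\ref{Sosc}.

\section{Definitions and results}\label{Sres}

Unspecified limits are as $n\to\infty$. We write
\[
L:=\ln n,\qquad \ell:=\min(m,\sqrt L),\qquad \go:=e^{2\pi\ii/m}.
\]
Congruence modulo $\infty$ means equality.

\subsection{Random recursive trees and binary search trees}

Both trees grow by placing each new vertex at a uniformly chosen \emph{site}.
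The RRT starts with a root and always has one site below each vertex. The BST
starts empty, and its sites are its external vertices. The depth of a site is
the depth that a vertex placed there would have. Let $T_n$ be the tree with
$n$ sites, so that the RRT has $n$ vertices and the BST has $n-1$. Let $X_d$
and $Y_d$ count the vertices and the sites of depth $d$ in $T_n$, and define
$\ym_j$ in the same way as $\xm_j$.

Put $b=1$ for the RRT and $b=2$ for the BST, and let
\[
\gl(z):=1+b(z-1),\qquad \gd(z):=2\Re\gl(z)-\gl(|z|^2)=1-b|1-z|^2 .
\]
The polynomials $S_n(z):=\sum_dX_dz^d$ and $Q_n(z):=\sum_dY_dz^d$ satisfy
$Q_n=\gl S_n+b-1$. In the disc $\gd(z)>0$ the limit
$\Xi(z):=\lim n^{-\gl(z)}Q_n(z)$ exists a.s.\ and in $L^2$; see \eqref{xi}. We
approximate $S_n(z)$ by
\begin{equation}\label{A}
A_n(z):=\frac{\ett{\gd(z)>0}\,n^{\gl(z)}\Xi(z)-b+1}{\gl(z)} .
\end{equation}

Let $f(\rho):=\gl(\rho)-b\rho\ln\rho$. This concave function has its maximum
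$f(1)=1$. It is positive on $(0,e)$ for the RRT and on
$(0.186\ldots,2.155\ldots)$ for the BST. For $\rho$ in this interval, the
circle $|z|=\sqrt\rho$ crosses the circle $\gd(z)=0$ at two angles
$\pm\theta_c$, with $0<\theta_c=\theta_c(\rho)<\pi$. We set
\[
\cos\theta_c=\frac{1+\rho-1/b}{2\sqrt\rho},\qquad
a(\rho):=\frac1{\pi b\sqrt\rho\,\sin\theta_c}.
\]

First take $\rho=1$. Then $a(1)=2/(\pi\sqrt{4b-1})$, and $\theta_c$ is $\pi/3$
for the RRT and $\arccos(3/4)$ for the BST. For finite $m$, define
\[
R_j:=\xm_j-\frac1m\sum_{k=0}^{m-1}\go^{-jk}A_n(\go^k).
\]
Up to negligible terms, this is the remainder studied in \cite{MN}. Let
$\theta_*$ be a multiple of $2\pi/m$ nearest to $\theta_c$, put
$\gd_*:=\gd(e^{\ii\theta_*})$, and let
\[
v:=\begin{cases}1/\gd_*,&\gd_*>0,\\ \int_0^Le^{\gd_*u}\,du,&\gd_*\le0,\end{cases}
\qquad P_j:=\P\bigl(\Po(bL)\equiv j\!\!\pmod m\bigr).
\]
Call a class $j=j_n$ \emph{central} if it contains an integer $bL+O(\sqrt L)$.
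Then $P_j$ is of exact order $1/\ell$, by the local limit theorem for the
Poisson distribution. For central $j$ and $j'$, choose $h\equiv j'-j$ with
$|h|\le m/2$, so that $h=O(\ell)$, and define
\begin{equation}\label{Sig}
\Sigma_n(j,j'):=a(1)\,nP_j\cos(h\theta_c)\ln\frac{\ell}{1+|h|}
+\frac{2nv}{m^2}\cos(h\theta_*).
\end{equation}

\begin{theorem}\label{T1}
Let $T_n$ be a RRT or a BST, and let $m=m_n$ be any sequence of integers
tending to infinity.
\begin{enumerate}
\item[(i)] If $j$ is central, then $R_j/\Sigma_n(j,j)^{1/2}\dto N(0,1)$.
\item[(ii)] If $j_1,\dots,j_s$ are central, with $s$ fixed, and the matrix
$\bigl(\Sigma_n(j_i,j_{i'})\bigr)_{i,i'}/\Sigma_n(j_1,j_1)$ tends to $\Sigma$,
then $(R_{j_i})_i/\Sigma_n(j_1,j_1)^{1/2}\dto N(0,\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the RRT, $v=O(m)$ if $6\nmid m$, and then the last term of \eqref{Sig} is
negligible. If $6\mid m$, then $v=L$. The last term then dominates the
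variance for $m\ll L^{3/4}(\ln L)^{-1/2}$ and is negligible for
$m\gg L^{3/4}(\ln L)^{-1/2}$. This locates the point where the dichotomy of
\cite{MN} ends.

For the BST, $\gd_*$ never vanishes. However, Dirichlet's approximation
theorem gives infinitely many $m$ with $\gd_*=O(m^{-2})$, and for these the
last term dominates when $m\le\sqrt L$. Thus growing moduli produce an
analogue of the case $m=6$ for the BST too.
\end{remark}

\begin{remark}
By (ii), $R_{j+h}/\Sigma_n(j,j)^{1/2}\dto W_1\cos h\theta_c+W_2\sin h\theta_c$
jointly for fixed integers $h$, where $W_1,W_2$ are independent standard
normal variables. For the RRT this limit has period 6, whether or not 6
divides $m$.
\end{remark}

Classes that are not central occur only when $m/\sqrt L$ is unbounded. For
them we use a different circle at each level. Fix $0<\eps<1$, let
$I=[\rho_-,\rho_+]:=\{\rho:f(\rho)\ge\eps/3\}$, and put $\rho_d:=d/(bL)$.
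Define
\[
B_d:=\frac1{2\pi\ii}\oint_{|z|=\sqrt{\rho_d}}A_n(z)\frac{dz}{z^{d+1}}
\qquad\text{if }\rho_d\in I.
\]
The integral converges in $L^2$, as the proof of Lemma~\ref{Lrep} shows. Put
$B_d:=0$ if $\rho_d>\rho_+$, and $B_d:=(b-1)2^d$ if $0\le\rho_d<\rho_-$.

\begin{theorem}\label{T2}
Let $T_n$ be a RRT or a BST. Suppose that $m/\sqrt L\to\infty$, where
$m=\infty$ is allowed, and that $j=j_n$ satisfies $\E\ym_j\ge n^\eps$. Then
\[
\frac1{\tau_n}\Bigl(\xm_j-\sum_{d\equiv j}B_d\Bigr)\dto N(0,1),
\qquad
\tau_n^2:=\frac{\ln\ln n}2\sum_{d\equiv j,\ \rho_d\in I}a(\rho_d)Y_d .
\]
In particular, if $\rho_d\to\rho$ and $f(\rho)>\eps$, then
\[
\frac{X_d-B_d}{\sqrt{Y_d\ln\ln n}}\dto N\bigl(0,a(\rho)/2\bigr).
\]
\end{theorem}

\begin{remark}
After passing to a subsequence, either $m$ is constant and \cite{MN,M} apply,
or $m\to\infty$ with $m=O(\sqrt L)$ and Theorem~\ref{T1} applies to every
class, or $m/\sqrt L\to\infty$. Hence all moduli are covered. The only classes
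left out are those whose expected number of sites is at most $n^{o(1)}$.
\end{remark}

Now fix $m\ge7$ for the RRT or $m\ge9$ for the BST, and write
$\gl(\go)=\alpha+\ii\beta$, so that $1/2<\alpha<1$ and $\beta>0$. Let
$Z_m:=2\Xi(\go)/(m\gl(\go))$. By \cite[Section 2]{J},
\begin{equation}\label{sub}
n^{-\alpha}\bigl(\xm_j-n/m\bigr)\dto\Re(e^{\ii\gamma}Z_m)
\end{equation}
along every subsequence on which $\beta\ln n-2\pi j/m\to\gamma\pmod{2\pi}$.

\begin{theorem}\label{T3}
The following hold for every $m\ge7$ (RRT) and every $m\ge9$ (BST).
\begin{enumerate}
\item[(i)] For every $\gamma$, the variable $\Re(e^{\ii\gamma}Z_m)$ is neither
constant nor normal.
\item[(ii)] If $\Re(e^{\ii\gamma}Z_m)\eqd x\Re(e^{\ii\gamma'}Z_m)+y$ with $x>0$
and $y$ real, then $x=1$ and $y=0$. Moreover, modulo $2\pi$, $\gamma'$ equals
$\gamma$ or $-\gamma-2\arg\E Z_m$.
\item[(iii)] There are no constants $a_n>0$ and $b_n$ for which
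$a_n(\xm_j-b_n)$ has a non-degenerate limit in distribution.
\end{enumerate}
\end{theorem}

\begin{remark}
For $m\le100$, numerical evaluation of moments in \cite{J} gave (iii), and
non-normality with at most six exceptional $\gamma$. We do not know whether
the second alternative in (ii) can occur with $\gamma'\ne\gamma$.
\end{remark}

\subsection{Conditioned Galton--Watson trees}

Let $\xi$ be an offspring variable with mean 1, and let $\sigma_N$ be the sum
of $N$ independent copies of it. Assume that $(\sigma_N-N)/a_N$ converges to a
non-degenerate stable law of index in $(1,2]$. Let $\mathbf b$ be the bridge
on $[0,1]$, from 0 to 0, of the corresponding L\'evy process.

\begin{theorem}\label{T4}
Let $T_n$ be the Galton--Watson tree conditioned to have $n$ vertices, where
$n$ runs through the possible sizes. For every fixed $m\ge2$,
\[
a_n^{-1}\Bigl(\xm_j-\frac nm\Bigr)_{j=0}^{m-1}\dto
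\Bigl(\mathbf b(j/m)-\frac1m\sum_{i=0}^{m-1}\mathbf b(i/m)\Bigr)_{j=0}^{m-1}.
\]
\end{theorem}

In particular, if $0<\operatorname{Var}\xi<\infty$, we may take
$a_n^2=n\operatorname{Var}\xi$, and $\mathbf b$ is a Brownian bridge. So the
normal limit in \cite{J} needs only a finite variance. We do not treat growing
$m$ for these trees.

\section{Random recursive trees and binary search trees}\label{Sclt}

\subsection{The martingale}
Let $D_k$ be the depth of the vertex added to $T_k$, and let $\E_k$ denote
conditional expectation given $T_1,\dots,T_k$. Then $\E_kz^{D_k}=Q_k(z)/k$ and
$Q_{k+1}=Q_k+\gl z^{D_k}$, where $\gl=\gl(z)$ and $Q_1=z^{2-b}$. Put
\[
\Delta_k(z):=z^{D_k}-Q_k(z)/k,\qquad \Pi_{K,k}:=\prod_{K\le i<k}(1+\gl/i).
\]
Iteration gives, for $K\le k$,
\begin{equation}\label{it}
Q_k=\Pi_{K,k}Q_K+\gl\sum_{K\le i<k}\Pi_{i+1,k}\Delta_i .
\end{equation}
For bounded $z$, both $\Pi_{i,k}$ and $\Pi_{i+1,k}$ equal
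$(k/i)^\gl(1+O(1/i))$. In particular, for bounded $x>0$,
\begin{equation}\label{mean}
\E x^{D_k}=\E Q_k(x)/k=O(k^{\gl(x)-1}).
\end{equation}
If $\Re\gl>-1$, let $N_k:=\Gamma(k)/\Gamma(k+\gl)=k^{-\gl}(1+O(1/k))$; then
$N_kQ_k$ is a martingale. If $\gd=\gd(z)>0$, its increments have second
moments $O(k^{-1-\gd})$ by \eqref{mean}. It thus converges, and for every $n$
\begin{equation}\label{xi}
\Xi=N_nQ_n+\gl\sum_{k\ge n}N_{k+1}\Delta_k,\qquad \E|\Xi|^2=O(1/\gd).
\end{equation}

The two sites of $T_2$ generate independent copies of the process, and their
sizes follow an independent P\'olya urn. Whenever
$V(z):=\lim n^{-\gl}Q_n(z)/Q_1(z)$ exists a.s., we therefore have the standard
identity (cf.\ \cite{CKMR,MN})
\begin{equation}\label{split}
V\eqd z^{b-1}U^\gl V'+z(1-U)^\gl V'',
\end{equation}
where $U$ is uniform on $(0,1)$, $V'$ and $V''$ are copies of $V$, and the
three are independent.

\subsection{Estimates on a circle}
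We treat two settings together.
\begin{enumerate}
\item[(A)] $m$ is finite, $m\to\infty$, $\rho=1$, and $j,j'$ are central.
\item[(B)] $m=\infty$, $\rho\in I$, and $j=j'=b\rho L$. Here we put $h=0$ and
$v=0$.
\end{enumerate}
Write $r:=\sqrt\rho$, $\gL:=\gl(\rho)$ and $z:=re^{\ii\theta}$, with angles
reduced to $(-\pi,\pi]$. Let $\mu$ be the uniform probability measure on the
multiples of $2\pi/m$ in (A), and on all angles in (B). Let $R:=R_j$ in (A)
and $R:=X_j-B_j$ in (B). By Fourier inversion,
\begin{equation}\label{inv}
r^jR=\int e^{-\ii j\theta}\bigl(S_n(z)-A_n(z)\bigr)\,d\mu(\theta).
\end{equation}
The positive constants $c$ and $C$ may change from line to line and are
uniform in $\rho\in I$. We write $O_1(x)$ for a random variable of $L^1$ norm
$O(x)$. We will often use
\begin{equation}\label{gauss}
\int e^{-cL\psi^2}d\mu(\psi)\le \frac C\ell,\qquad
\int|\psi|e^{-cL\psi^2}d\mu(\psi)\le \frac CL .
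\end{equation}
Since $\theta_c$ stays away from $0$ and $\pi$, we also have
\begin{equation}\label{lin}
|\gd(z)|=2br|\cos\theta-\cos\theta_c|\ge c\bigl||\theta|-\theta_c\bigr|.
\end{equation}
Define
\[
q_k(\psi):=k^{-\gL}Q_k(\rho e^{\ii\psi}),\qquad
w=w(\psi):=\gl(\rho e^{\ii\psi})-\gL=b\rho(e^{\ii\psi}-1).
\]

\begin{lemma}
There is $p\in(1,2]$ such that, for $1\le K\le k$,
\begin{gather}
\E\rho^{pD_k}\le Ck^{p\gL-1-c},\qquad \|q_k(\psi)\|_p\le Ck^{-c\psi^2},\label{q1}\\
\|q_k(\psi)-(k/K)^wq_K(\psi)\|_p\le CK^{-c}k^{-c\psi^2},\label{q2}\\
\E|Q_k(re^{\ii\theta})|^2\le Ck^{\gL+1-c\theta^2}.\label{q3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\gl(\rho^p)=p\gL-(p-1)f(\rho)+O((p-1)^2)$. So we can fix $p$ and
$c_0>0$ with $\gl(\rho^p)\le p\gL-2c_0$ on $I$, and \eqref{mean} gives the
first bound. Choose $c_1>0$ with $\Re w\le-c_1\psi^2$ and $pc_1\pi^2\le c_0$.
Martingale differences $M_i$ satisfy $\E|\sum M_i|^p\le C\sum\E|M_i|^p$, see
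\cite{vBE}. Evaluate \eqref{it} at $\rho e^{\ii\psi}$ and divide by $k^\gL$.
The sum then has $p$th moment at most
\[
C\sum_{i\ge K}(k/i)^{-pc_1\psi^2}i^{-1-2c_0}\le Ck^{-pc_1\psi^2}K^{-c_0},
\]
and the other term is $(k/K)^w(1+O(1/K))q_K$. Taking $K=1$ completes
\eqref{q1}, and then \eqref{q2} follows. Finally, orthogonality in \eqref{it}
gives
\[
\E|Q_k(z)|^2\le Ck^\gL\sum_{i\le k}(k/i)^\gd i^{-1}\le Ck^{\gL+\max(\gd,1/2)},
\]
and $\gd\le1-2br(1-\cos\theta)$. This proves \eqref{q3}.
\end{proof}

Put $u_k:=\ln(n/k)$, and let $\cW:=\{k:|u_k|\le\ell\}$. The least element of
this window is $k_0:=\lceil ne^{-\ell}\rceil=n^{1-o(1)}$, and
$\sum_{k\in\cW}1/k=O(\ell)$. Define the real variables
\begin{align*}
y_k&:=\int e^{-\ii j\psi}q_k(\psi)\,d\mu(\psi)=k^{-\gL}\rho^j\ym_j(T_k),\\
\tilde y&:=\int e^{-\ii j\psi}(n/k_0)^wq_{k_0}(\psi)\,d\mu(\psi).
\end{align*}
Thus $\tilde y$ is a prediction of $y_n$ made at the start of the window.

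\begin{lemma}\label{Lloc}
We have $\tilde y=O_1(1/\ell)$, and $y_k=\tilde y+O_1((1+|u_k|)/L)$ for
$k\in\cW$. In {\rm(A)}, $\tilde y/P_j\to1$ in probability. In {\rm(B)},
$\lim_{x\downarrow0}\limsup_n\P(\ell\tilde y<x)=0$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{q1}, \eqref{q2} and \eqref{gauss},
because $|(k/k_0)^w-(n/k_0)^w|\le C|u_k\psi|$ for $k\ge k_0$.

Let $P:=\int e^{-\ii j\psi}n^w\,d\mu=\P(\Po(b\rho L)\equiv j)$. This is of
exact order $1/\ell$ in both settings. For fixed $K$ we have
$|K^{-w}q_K(\psi)-q_K(0)|\le C_K|\psi|$. Hence \eqref{q2} and \eqref{gauss}
give
\[
\E|y_n/P-q_K(0)|\le CK^{-c}+C_K\ell/L .
\]
In (A), $q_K(0)=1$, and we let $n\to\infty$ and then $K\to\infty$. In (B), we
may assume that $\rho$ converges to some $\rho_0\in I$. The same argument
shows that $\tilde y/P$ tends in probability to $Q_1(\rho_0)V(\rho_0)$, the
limit of the positive, $L^p$-bounded martingale $N_KQ_K(\rho_0)$. This limit
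has positive mean. By \eqref{split}, the probability that it vanishes equals
its own square, and is therefore 0.
\end{proof}

\subsection{The remainder as a martingale}
Define
\[
H_k(\theta):=\begin{cases}
(n/k)^{\gl(z)-\gL/2}\,\ett{\gd(z)\le0},&k<n,\\
-(n/k)^{\gl(z)-\gL/2}\,\ett{\gd(z)>0},&k\ge n.\end{cases}
\]
Where it is non-zero, $H_k$ has modulus $e^{-|u_k\gd|/2}$ and derivative
$O(|u_k|e^{-|u_k\gd|/2})$. By \eqref{lin}, its total variation is $O(1)$.
Consequently, for $\psi$ in the support of $\mu$,
\begin{equation}\label{tv}
\int|H_k(\theta+\psi)-H_k(\theta)|\,d\mu(\theta)\le C|\psi|.
\end{equation}
Let $\mu_*$ be the restriction of $\mu$ to $\{\pm\theta_*\}$ in (A), and 0 in
(B). In (A), all other atoms are at distance at least $\pi/m$ from
$\pm\theta_c$. So \eqref{lin} also gives
\begin{equation}\label{rest}
\int|H_k|\,d(\mu-\mu_*)\le C/(1+|u_k|).
\end{equation}
Put $\mu_k:=\mu$ for $k\in\cW$ and $\mu_k:=\mu_*$ otherwise, and define the
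real quantities
\begin{gather*}
G_k(s):=\int e^{-\ii s\theta}H_k(\theta)\,d\mu_k(\theta),\\
\eta_k:=(n/k)^{\gL/2}r^{D_k}G_k(j-D_k),\qquad \zeta_k:=\eta_k-\E_k\eta_k .
\end{gather*}
We write $\eta_k'$ and $\zeta_k'$ when $j$ is replaced by $j'$.

\begin{lemma}\label{Lrep}
$\E\bigl(r^jR-\sum_{k\ge1}\zeta_k\bigr)^2\le Cn^\gL/\ell+Cv/m^2$.
\end{lemma}

\begin{proof}
Write
\[
S_n-A_n=\frac{Q_n-\ett{\gd>0}n^\gl\Xi}{\gl}
=\sum_{k\ge1}(n/k)^{\gL/2}H_k\Delta_k+E_n .
\]
If $\gd\le0$, then $|\gl|\ge c$. Thus \eqref{it} with $K=1$ and \eqref{mean}
yield
\[
\E|E_n|^2\le Cn^\gL\sum_{k<n}k^{-3}(n/k)^\gd\le Cn^{\gL-\min(|\gd|,1)} .
\]
If $\gd>0$, then by \eqref{xi}
\[
E_n=\frac{N_n^{-1}-n^\gl}{\gl}\,\Xi
-\sum_{k\ge n}\Bigl(\frac{N_{k+1}}{N_n}-(n/k)^\gl\Bigr)\Delta_k .
\]
The first coefficient is $O(n^{\Re\gl-1})$. This holds near $\gl=0$ too, since
$n^{-\gl}N_n^{-1}-1$ is analytic in $\gl$, is $O(1/n)$, and vanishes at 0. The
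other coefficients are $O(n^{-1}(n/k)^{\Re\gl})$. As $\gd\le1$, we get
$\E|E_n|^2\le Cn^{\gL-1}/\gd$. By \eqref{lin},
\[
\int\|E_n\|_2\,d\mu\le Cn^{\gL/2}\bigl(1/\ell+n^{-1/2}\sqrt v/m\bigr).
\]

Now integrate as in \eqref{inv}. Termwise integration is allowed, because for
fixed $n$ the partial sums have $L^2$ norm $O(1+\ett{\gd>0}\gd^{-1/2})$, which
is integrable. We obtain $\sum\zeta_k$, except that $\mu$ appears in place of
$\mu_k$. By \eqref{rest} and \eqref{mean}, the resulting difference has
variance at most $Cn^\gL\sum_{k\notin\cW}k^{-1}u_k^{-2}\le Cn^\gL/\ell$.
\end{proof}

\begin{lemma}\label{Lcov}
In both settings,
\begin{gather}
\sum_{k\in\cW}\E_k(\zeta_k\zeta_k')
=n^\gL a(\rho)\,\tilde y\cos(h\theta_c)\ln\frac{\ell}{1+|h|}
+O_1(n^\gL/\ell),\label{c1}\\
\sum_{k\notin\cW}\E_k(\zeta_k\zeta_k')
=\frac{2nv}{m^2}\cos(h\theta_*)+O_1(n^\gL/\ell),\label{c2}\\
\sum_{k\ge1}\E|\zeta_k|^{2p}=o\bigl((n^\gL/\ell)^p\bigr).\label{c3}
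\end{gather}
\end{lemma}

\begin{proof}
For $k\in\cW$ we have
$\E_k\eta_k=(n/k)^{\gL/2}k^{-1}\int e^{-\ii j\theta}H_kQ_k(z)\,d\mu$. By
\eqref{q3} and \eqref{gauss}, its $L^2$ norm is at most
$Cn^{\gL/2}k^{-1/2}/\ell$. Hence
\begin{equation}\label{cm}
\sum_{k\in\cW}\E(\E_k\eta_k)^2\le Cn^\gL/\ell,
\end{equation}
and in \eqref{c1} we may replace $\zeta_k\zeta_k'$ by $\eta_k\eta_k'$. Writing
the real variable $\eta_k'$ as its own conjugate, we find
\[
\E_k(\eta_k\eta_k')=\frac{n^\gL}k\iint e^{-\ii j\psi}q_k(\psi)\,
e^{\ii h\theta}H_k(\theta+\psi)\overline{H_k(\theta)}\,d\mu(\theta)\,d\mu(\psi).
\]
By \eqref{tv}, \eqref{q1} and \eqref{gauss}, the double integral equals
\[
y_kJ_k+O_1(1/L),\qquad J_k:=\int\cos(h\theta)|H_k(\theta)|^2\,d\mu(\theta).
\]
Since $|u_k|\le\ell\le m$, \eqref{rest} gives $|J_k|\le C/(1+|u_k|)$. By
Lemma~\ref{Lloc} we may thus replace $y_k$ by $\tilde y$, with another error
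$O_1(1/L)$. Summed over $\cW$, these errors contribute
$O_1(n^\gL\ell/L)=O_1(n^\gL/\ell)$. Moreover,
\[
\sum_{k\in\cW}\frac{|H_k(\theta)|^2}k=\kappa(\theta)+O(1/k_0),\qquad
\kappa(\theta):=\int_0^\ell e^{-u|\gd(z)|}\,du .
\]
So \eqref{c1} will follow from
\begin{equation}\label{kap}
\int\cos(h\theta)\kappa(\theta)\,d\mu(\theta)
=a(\rho)\cos(h\theta_c)\ln\frac\ell{1+|h|}+O(1).
\end{equation}

Put $x:=\bigl||\theta|-\theta_c\bigr|$ and $x_0:=c/(1+|h|)$, with $c$ small;
then $\ell x_0$ is bounded below. The function $\kappa$ is even, unimodal on
$[0,\pi]$, and at most $\min(\ell,C/x)$. The region $x>x_0$ contributes $O(1)$
to \eqref{kap}. This is clear for $h=0$. Otherwise it follows by partial
summation, since $\kappa\ett{x>x_0}$ has variation $O(|h|)$ and the
$\mu$-integral of $\cos h\theta$ over any arc is $O(1/|h|)$. In the region
$x\le x_0$, replacing $\cos h\theta$ by $\cos h\theta_c$ costs
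$O(|h|(x_0+1/m))=O(1)$. Replacing $\mu$ by $d\theta/2\pi$ then costs
$O(\ell/m)=O(1)$. Finally, $|\gd|=2br\sin(\theta_c)x+O(x^2)$, so each of the
four intervals adjacent to $\pm\theta_c$ contributes
$\ln(\ell x_0)/(4\pi br\sin\theta_c)+O(1)$ to $\int\kappa\,d\theta/2\pi$. This
proves \eqref{kap}.

In (B), the sum in \eqref{c2} vanishes. In (A), for $k\notin\cW$,
\[
\zeta_k=\frac2m\Bigl(\frac nk\Bigr)^{1/2}
\Re\bigl(e^{-\ii j\theta_*}H_k(\theta_*)\Delta_k(e^{\ii\theta_*})\bigr).
\]
Here $\E_k|\Delta_k|^2=1-|q_k(\theta_*)|^2$ and
$\E_k\Delta_k^2=q_k(2\theta_*)-q_k(\theta_*)^2$, with $|q_k|\le1$. Both
$\theta_*$ and $2\theta_*$ stay away from 0 modulo $2\pi$. So \eqref{q1} gives
\[
\E_k(\zeta_k\zeta_k')=\frac{2n}{m^2k}|H_k(\theta_*)|^2
\bigl(\cos h\theta_*+O_1(k^{-c})\bigr).
\]
Since $\sum_{k\notin\cW}|H_k(\theta_*)|^2/k=v+O(\ell)$ and $\ell/m^2\le1/\ell$,
we obtain \eqref{c2}.

By \eqref{q1}, $\E|\zeta_k|^{2p}\le Cn^{p\gL}k^{-1-c}\sup|G_k|^{2p}$. In $\cW$
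we have $|G_k|\le1$ and $k\ge k_0$. Outside $\cW$ we have $|G_k|\le2/\ell$.
This gives \eqref{c3}.
\end{proof}

We use the martingale central limit theorem \cite[Corollary 3.1]{HH} in the
following form. Suppose that, in a martingale difference array, the sums of
the conditional variances tend in probability to a constant $\sigma^2$, and
the sums of the absolute moments of order $2p$ tend to 0. Then the row sums
converge to $N(0,\sigma^2)$. Our rows are infinite but converge in $L^2$, so
they may be truncated.

\begin{proof}[Proof of Theorem~\ref{T1}]
We are in (A), and $\Sigma_n(j,j)\ge cn\ln\ell/\ell+2nv/m^2$ for every central
$j$. Since $\ell\to\infty$, the bound in Lemma~\ref{Lrep} and the errors in
\eqref{c1} and \eqref{c2} are $o(\Sigma_n(j,j))$. By Lemma~\ref{Lloc},
\[
\sum_k\E_k(\zeta_k\zeta_k')=\Sigma_n(j,j')+o_p(\Sigma_n(j,j)).
\]
With \eqref{c3}, the martingale central limit theorem applies to every fixed
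linear combination of the remainders. This proves (ii), and (i) is the case
$s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Now $\ell=\sqrt L$. We first discard the levels with $\rho_d\notin I$. For the
BST, $\rho_-<1/2$ because $f(1/2)=\ln2$. For both trees we therefore have
\[
\sum_dX_d\rho_+^d\le \frac{Q_n(\rho_+)}{\gl(\rho_+)},\qquad
\sum_d|X_d-(b-1)2^d|\rho_-^d=\frac{Q_n(\rho_-)}{|\gl(\rho_-)|}.
\]
By \eqref{mean}, $\rho_\pm^{-b\rho_\pm L}\E Q_n(\rho_\pm)=O(n^{\eps/3})$. Hence
\begin{equation}\label{out}
\sum_{\rho_d\notin I}\E\bigl(Y_d+|X_d-B_d|\bigr)=O(n^{\eps/3}).
\end{equation}

Let $\cD:=\{d\equiv j:\rho_d\in I\}$. For $d\in\cD$ apply setting (B) with
$\rho=\rho_d$, and mark the corresponding quantities by $d$. Put
$s_d^2:=n^{f(\rho_d)}\ln\ell/\ell$, and note that
$n^{f(\rho_d)}=n^{\gl(\rho_d)}\rho_d^{-d}$. Lemmas~\ref{Lloc}--\ref{Lcov} give,
uniformly in $d$,
\begin{equation}\label{unif}
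\|X_d-B_d\|_2\le Cs_d,\qquad \E Y_d\le Cs_d^2/\ln\ell .
\end{equation}
By \eqref{out} and the hypothesis, $\cD$ is non-empty and
$s:=\max_{\cD}s_d\ge n^{\eps/2-o(1)}$. So the levels in \eqref{out} are
negligible.

Let $\cD_0$ consist of the largest element of $\cD$ below $bL$ and the
smallest one not below $bL$, if they exist. Since $f'(1)=0$ and $f''\le-c$ on
$I$, each further step of length $m$ away from $bL$ multiplies $s_d$ by at
most $e^{-cm^2/L}=o(1)$. Thus $\sum_{\cD\setminus\cD_0}s_d=o(s)$. By
\eqref{unif} and Lemmas~\ref{Lloc} and~\ref{Lrep},
\begin{gather}
\xm_j-\sum_{d\equiv j}B_d
=\sum_{k\in\cW}\sum_{d\in\cD_0}r_d^{-d}\zeta_{k,d}+o_p(s),\label{mart}\\
\tau_n^2=\tilde\tau^2+o_p(s^2),\qquad
\tilde\tau^2:=\sum_{d\in\cD_0}a(\rho_d)\,\ell\tilde y_d\,s_d^2 .\notag
\end{gather}

Suppose that $\cD_0=\{d,d'\}$ has two elements. Since $H_k$ has bounded
variation, $|G_k(i)|\le C/|i|$. By \eqref{mean},
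\[
\rho_d^{-d}\sum_{k\in\cW}\E\bigl(\eta_{k,d}^2\,\ett{|D_k-d|>\ell}\bigr)
\le Cs_d^2/\ln\ell .
\]
Without the indicator the bound is $Cs_d^2$, by \eqref{c1} and \eqref{cm}. As
$|d-d'|=m>2\ell$, the depth $D_k$ is always farther than $\ell$ from $d$ or
from $d'$. The Cauchy--Schwarz inequality and \eqref{cm} now give
\[
r_d^{-d}r_{d'}^{-d'}\sum_{k\in\cW}\E_k(\zeta_{k,d}\zeta_{k,d'})
=O_1\bigl(s^2/\sqrt{\ln\ell}\bigr).
\]

In all cases, then, \eqref{c1} shows that the conditional variances of the
martingale in \eqref{mart} sum to $\tilde\tau^2+o_p(s^2)$. The variable
$\tilde\tau^2$ is determined by $T_{k_0}$. By Lemma~\ref{Lloc},
$\tilde\tau^2/s^2$ is positive and bounded away from 0 in probability. Divide
the martingale by $\max(\tilde\tau^2,s^2/\ln\ell)^{1/2}$. It remains a
martingale, its conditional variances sum to $1+o_p(1)$, and \eqref{c3} gives
the moment condition. The martingale central limit theorem completes the proof
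of the general statement.

The last assertion is the case $m=\infty$; its hypothesis holds because
$\E Y_d\ge cn^{f(\rho_d)}/\ell$ by Lemma~\ref{Lloc}.
\end{proof}

\section{Conditioned Galton--Watson trees}\label{Sgw}

Let $\varphi(y):=\E y^\xi$, and take indices modulo $m$. Let $F_j$ be the
probability generating function of the class sizes in the unconditioned tree
when the root is put in class $j$. Then $F_j=x_j\varphi(F_{j+1})$. Good's
multivariate Lagrange formula \cite{Good}, applied to this system, reads
\[
[x_0^{n_0}\cdots x_{m-1}^{n_{m-1}}]F_0
=[y_0^{n_0}\cdots y_{m-1}^{n_{m-1}}]\;y_0\prod_j\varphi(y_j)^{n_{j-1}}
\Bigl(1-\prod_j\frac{y_j\varphi'(y_j)}{\varphi(y_j)}\Bigr).
\]
Let all $n_j\ge1$. Since
$[y^k]y\varphi'\varphi^{N-1}=(k/N)[y^k]\varphi^N$, the last bracket amounts to
a factor $1-(n_0-1)/n_0=1/n_0$. The tree has $n$ vertices with probability
$\P(\sigma_n=n-1)/n$. Hence, if $\sum_jn_j=n$,
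\begin{equation}\label{exact}
\P\bigl(\xm_j=n_j\text{ for all }j\bigr)
=\frac n{n_0}\,\frac{\prod_j\P(\sigma_{n_{j-1}}=n_j-\ett{j=0})}{\P(\sigma_n=n-1)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $\nu$ be the greatest common divisor of the support of $\xi$, and let
$g_t$ be the density of the L\'evy process at time $t$. It is continuous and
positive. The local limit theorem \cite[Theorem 4.2.1]{IL} says that
\[
a_N\P(\sigma_N=k)=\nu g_1\bigl((k-N)/a_N\bigr)+o(1)
\]
uniformly in $k\in\nu\mathbb Z$. Write $n_j=n/m+a_nx_j$, where $\sum_jx_j=0$
and $n_j-\ett{j=0}\in\nu\mathbb Z$. As $a_N$ is regularly varying,
\eqref{exact} equals
\[
\Bigl(\frac \nu{a_n}\Bigr)^{m-1}
\Bigl(\frac m{g_1(0)}\prod_jg_{1/m}(x_j-x_{j-1})+o(1)\Bigr),
\]
uniformly for bounded $x_j$. The first factor is the volume of a lattice cell
in the coordinates $x_1,\dots,x_{m-1}$. The map from these coordinates to
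$(x_j-x_{j-1})_{j=1}^{m-1}$ has determinant $m$. So the main term in the
bracket is the density of the limit vector in the theorem. Spreading each atom
over its cell and applying Scheff\'e's lemma finishes the proof.
\end{proof}

\section{Oscillations}\label{Sosc}

Fix $m$ as in Theorem~\ref{T3}, and let $\gl=\gl(\go)=\alpha+\ii\beta$. The
variable $V:=V(\go)$ is a non-zero constant multiple of $Z_m$, and
$\E V=1/\Gamma(1+\gl)\ne0$. We study
\[
\Phi(t):=\ln\E e^{\Re(tV)},\qquad t\in\mathbb C .
\]
Shifting $V$ adds a linear term to $\Phi$. The idea is that the expansion of
$\Phi$ at infinity leaves no room for such a term.

By \eqref{xi}, $V-\E V$ is a sum of martingale differences bounded by
$Ck^{-\alpha}$. Hoeffding's lemma, Fatou's lemma and Jensen's inequality give
\begin{equation}\label{up}
|\Phi(t)|\le C|t|+C\sum_k\min(|t|k^{-\alpha},|t|^2k^{-2\alpha})
\le C(1+|t|)^{1/\alpha}.
\end{equation}
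Since $\Phi$ is convex, it follows that
$|\nabla\Phi(t)|\le C(1+|t|)^{1/\alpha-1}$.

\begin{lemma}\label{Lchi}
There is a function $\chi$ on $\mathbb C\setminus\{0\}$ with
$0<\chi(t)\le C|t|^{1/\alpha}$ and $\chi(ts^\gl)=s\chi(t)$ for $s>0$, such
that, as $x\to\infty$ through the powers of $e^{2\pi\alpha/\beta}$,
\begin{equation}\label{chi}
\frac{\Phi(xt)}{x^{1/\alpha}}\to\chi(t),\qquad
\liminf\frac{\chi(t)x^{1/\alpha}-\Phi(xt)}x=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\ne0$; constants in this proof may depend on $t$. For $s\ge0$ and $j$
modulo $m$, put $F_j(s):=\Phi(t\go^js^\gl)$. The gradient bound gives
$|F_j'(s)|\le C(1+s^{\alpha-1})$, so $F_j$ varies by $O(1)$ on intervals of
length 1. By \eqref{split},
\begin{equation}\label{conv}
s\,e^{F_j(s)}=\int_0^se^{F_{j+b-1}(u)+F_{j+1}(s-u)}\,du .
\end{equation}
Restricting the integral to a unit interval containing $u$, we get
\[
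F_j(s)\ge F_{j+b-1}(u)+F_{j+1}(s-u)-C\ln(s+2),\qquad 0\le u\le s.
\]
(This is trivial for $s\le1$.) Taking $u=0$ and going round the cycle shows
that $F_j(s)=F(s)+O(\ln(s+2))$, where $F:=F_0$. Therefore
\begin{equation}\label{super}
F(s+s')\ge F(s)+F(s')-C\ln(s+s'+2).
\end{equation}

By a theorem of de Bruijn and Erd\H os \cite{dBE}, if a sequence $F(k)$ is
superadditive up to an increasing error $e(k)$ with $\sum e(k)/k^2<\infty$,
then $F(k)/k$ has a limit. Hence $\chi=\chi(t):=\lim_{s\to\infty}F(s)/s$
exists. The upper bound on $\chi$ follows from \eqref{up}, and the scaling
relation is immediate. Repeated doubling in \eqref{super} yields
\begin{equation}\label{low}
\Psi(s):=\chi s-F(s)\ge-C\ln(s+2).
\end{equation}
Also $F(s)\ge\Re(ts^\gl\E V)$, which equals $|t\E V|s^\alpha$ for arbitrarily
large $s$. Together with \eqref{low}, this forces $\chi>0$.

The Laplace transforms $g_j(y):=\int_0^\infty e^{F_j(s)-ys}\,ds$ all have
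abscissa of convergence $\chi$. By \eqref{conv},
\[
g_j'=-g_{j+b-1}\,g_{j+1}\qquad\text{on }(\chi,\infty).
\]
(Differential systems of this kind are familiar for urns; see \cite{FDP,CPS}.)
Suppose that $\Psi(s)/\ln s\to\infty$. Then every $g_j(\chi)$ is finite.
Solving the system with these initial values continues $g_0$ analytically to a
neighbourhood of $\chi$. This contradicts Landau's theorem that the Laplace
transform of a positive function is singular at its abscissa of convergence
\cite[Chapter II, \S5]{W}. So there are $s_i\to\infty$ with
$\Psi(s_i)\le C\ln s_i$.

Let $s$ be the least power of $e^{2\pi/\beta}$ that exceeds $s_i^2$. Split $s$
into $O(s_i)$ pieces of length $s_i$ and one shorter piece. On the latter,
$\Psi=O(s_i)$ by \eqref{up}. Thus \eqref{super} gives
$\Psi(s)\le C\sqrt s\ln s=o(s^\alpha)$, because $\alpha>1/2$. For every power
$s$ of $e^{2\pi/\beta}$ we have $s^\lambda=s^\alpha$. With $x=s^\alpha$, this
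bound and \eqref{low} prove \eqref{chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) If $\Re(tV)$ were constant or normal for some $t\ne0$, then $\Phi(xt)$
would be a polynomial in $x$. This contradicts \eqref{chi}, since $\chi(t)>0$
and $1<1/\alpha<2$.

(ii) Suppose that $\Re(t_1V)\eqd\Re(t_2V)+y$, with $t_1,t_2\ne0$. Then
$\Phi(ut_1)=\Phi(ut_2)+uy$ for all $u>0$. The first part of \eqref{chi} gives
$\chi(ut_1)=\chi(ut_2)$ for all $u>0$. The second part then gives $y=0$.

The bounded positive function $\chi(t)/|t|^{1/\alpha}$ is constant on each
spiral $\{ts^\gl:s>0\}$, and every ray from 0 meets every such spiral. So its
supremum is the same on all rays. Taking suprema over $u$ in
$u^{-1/\alpha}\chi(ut_1)=u^{-1/\alpha}\chi(ut_2)$, we obtain $|t_1|=|t_2|$.
This proves that $x=1$ and $y=0$ in (ii). Comparing means now gives
$\cos(\gamma+\arg\E Z_m)=\cos(\gamma'+\arg\E Z_m)$, which is the last claim.

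(iii) Every $\gamma$ occurs in \eqref{sub}. If a non-degenerate limit existed,
then by (i) and the convergence of types theorem, all the variables
$\Re(e^{\ii\gamma}Z_m)$ would be of the same type. This contradicts (ii).
\end{proof}

\end{document}
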